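# The exact price of pointwise adaptation among ordered Gaussian estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spokoiny and Vial (2009) proved an oracle inequality for adapting among ordered Gaussian estimators of a real parameter, and left open the problem of making it sharp. We prove an oracle inequality with optimal first- and second-order terms, the second being negative. It holds for any number of estimators, any spacing of their variances and any dependence between them. For every positive definite covariance matrix, we then give a necessary and sufficient series test for a profile of risks to be attainable. The test determines the normalized risk up to a vanishing additive error.

## 1. Setting and previous results

Fix $p\ge1$. Write $\|\cdot\|_p$ for the $L^p$ norm and $\xi$ for a standard normal variable, with density $\phi$, distribution function $\Phi$ and tail $\bar\Phi=1-\Phi$. We observe

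$$X_k=\theta+b_k+\sigma_k\xi_k,\qquad k=1,\dots,K.$$

Each $\xi_k$ is standard normal, and $\sigma_1\ge\dots\ge\sigma_K>0$ are known. The target $\theta$ and the biases $b_k$ are unknown. Put

$$\ell_k=1+\log(\sigma_k/\sigma_K),\qquad \bar b_k=\max_{j\le k}|b_j|.$$

When $X$ is a Gaussian vector with positive definite covariance $B$, let $B_k$ be the leading $k\times k$ submatrix. The *modeling bias* of [1] is

$$\Delta_k=(b_1,\dots,b_k)B_k^{-1}(b_1,\dots,b_k)^\top,$$

and the oracle index is $k^*=\max\{k:\Delta_k\le\Delta\}$.

**The theorem of Spokoiny and Vial.** For Lepski's selector [2], with critical values $\mathfrak z_k$ calibrated by their propagation condition at level $\alpha$, Theorem 3.6 of [1] gives

$$E\left|\frac{\hat\theta-X_{k^*}}{\sigma_{k^*}}\right|^p\le\big(\alpha e^{\Delta}E|\xi|^{2p}\big)^{1/2}+(2\mathfrak z_{k^*})^{p/2}.$$

If the variances decrease geometrically (their condition (MD)), their Theorem 3.1 allows

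$$\sqrt{2\mathfrak z_k}=\sqrt{4\gamma p(\ell_k-1)+2\gamma\log(1/\alpha)+C\log K},\qquad \gamma=\max_{i<j}\frac{\operatorname{Var}(X_i-X_j)}{\sigma_i^2}.\tag{1}$$

Changing a Hölder exponent, which they note is possible, lowers the 4 to any number above 2 at the expense of the other term. Their lower bound concerns the critical values of this one procedure, and it does not match (1). Their Remark 3.2 says that a sharp oracle result would require modifying the procedure, and leaves this open.

**Other results.**

- Spokoiny and Willrich [3] extend the calibration to pairwise critical values, vector targets and unknown noise.
- Laurent, Ludeña and Prieur [4, Theorem 1] prove an $L^p$ oracle inequality without geometric spacing, with bias and penalty multiplied by a constant $C(p)$. Golubev [5] treats projection estimators by risk envelopes.
- Cai and Low [6] determine the cost of adaptation over convex classes up to constant factors. Shihab and Habib [7] give the order of the worst adaptation ratio over a Hölder scale.
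- Exact first-order asymptotic constants are known for particular smoothness scales [8, 9].
- For a single normal mean there are finer results [10, 11], including higher-order expansions. Optimal combinations of two estimators are computed numerically in [12].

To my knowledge, neither the second-order term for general ordered families nor a characterization of attainable risks like Theorem 2 below was known.

## 2. New results

Define

$$\Psi(z)=\max_{a\in\mathbb R}\,(z-a)\Phi(a)^{1/p},\qquad \tau_\kappa(x)=\sqrt{2px+\kappa\log x}\quad(x\ge1,\ \kappa\ge0).$$

Lemma 4 below shows that, as $x\to\infty$,

$$\Psi(\tau_\kappa(x))=\sqrt{2px}-\sqrt{\log x}+O\big((\log x)^{-1/2}\big).\tag{2}$$

It also shows that changing $\kappa$ changes the left side by order $x^{-1/2}\log x$. Our remainders are $O(x^{-1/2})$, so they are small enough to identify $\kappa$.

### A sharp oracle inequality

**Theorem 1.** Let $(\xi_1,\dots,\xi_K)$ have any joint law with standard normal marginals. Let $\omega$ be nondecreasing on $[1,\infty)$ with $0\le\omega(x)\le\sqrt x$; the choice $\omega=0$ is allowed. Put

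$$\Lambda(x)=\Psi(\tau_{p+4}(x))+\omega(x).$$

There is an explicit estimator $\hat\theta$, depending only on $X$, $(\sigma_k)$, $p$ and $\omega$, with the following properties.

**(a)** For all $\theta$ and $b$,

$$\|\hat\theta-\theta\|_p\le\min_{k\le K}\Big(1+\frac{C_p}{\ell_k}\Big)\big(\bar b_k+\sigma_k\Lambda(\ell_k)\big).$$

**(b)** Suppose $\omega(x)\to\infty$, however slowly. For every $\delta\ge0$ and every $k$ such that $|b_j|\le\delta\sigma_j$ for all $j\le k$,

$$\|\hat\theta-\theta\|_p\le\sigma_k\Big(\delta+\Lambda(\ell_k)+\frac{C_{p,\delta,\omega}}{\sqrt{\ell_k}}\Big).$$

By Cauchy–Schwarz, (b) applies to $k=k^*$ with $\delta=\sqrt\Delta$. So the quantity bounded in [1] satisfies

$$\left\|\frac{\hat\theta-X_{k^*}}{\sigma_{k^*}}\right\|_p\le\sqrt{2p\ell_{k^*}}-\sqrt{\log\ell_{k^*}}+\omega(\ell_{k^*})+C_{p,\Delta,\omega}.$$

Compared with (1), the leading constant is optimal and a diverging term is subtracted. The factor $\gamma$, the term $\log K$ and condition (MD) are gone. As in [1], the estimator does not use $\Delta$.

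### Which risks are attainable

Now let $X$ be Gaussian with any known positive definite covariance $B$, and fix $\delta=\sqrt\Delta\ge0$. For an estimator $T=T(X)$ define

$$R_k(T)=\sup\{\|T-\theta\|_p:\ \theta\in\mathbb R,\ b\in\mathbb R^K,\ \Delta_k\le\delta^2\}.$$

The relevant scales are the generalized least squares standard deviations:

$$s_k=(\mathbf 1^\top B_k^{-1}\mathbf 1)^{-1/2}\le\sigma_k,\qquad L_k=1+\log(s_k/s_K).$$

In the sequence model of [1], where $B_{jk}=\min(\sigma_j^2,\sigma_k^2)$, we have $s_k=\sigma_k$ and $L_k=\ell_k$.

For $z\in[0,\infty]^K$ and integers $n\ge1$, put

$$F(x,u)=x^{(p-1)/2}e^{px-u^2/2},\qquad \zeta_n=\min\{z_k:\lfloor L_k^2\rfloor=n\},\qquad f_n=F(\sqrt n,\zeta_n),$$

with $\min\emptyset=\infty$, $F(x,\infty)=0$ and $\Psi(\infty)=\infty$.

If $\delta>0$, the *windows* are the sets $\{n:q\le n^{3/4}<q+1\}$ for $q=1,2,\dots$. If $\delta=0$, there is a single window containing every $n$. Define

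$$S_\delta(z)=\max_{\text{windows }W}\ \sum_{n\in W}f_n.$$

**Theorem 2.** For each $A\ge1$ there is $C=C(p,\delta,A)$ such that the following holds for all $K$, $B$ and $z$.

**(i)** If $S_\delta(z)\le A$, then some estimator $T$ satisfies $R_K(T)\le Cs_K$ and

$$R_k(T)\le s_k\big(2\delta+\Psi(z_k)+C/\sqrt{L_k}\big)\quad\text{for all }k.$$

**(ii)** Conversely, if some estimator $T$ satisfies $R_K(T)\le As_K$ and

$$R_k(T)\le s_k\big(2\delta+\Psi(z_k)+A/\sqrt{L_k}\big)\quad\text{for all }k,$$

then $S_\delta(z)\le C$.

The constraint on $R_K$ plays the role of the propagation condition. It asks for the parametric rate when the whole family has small modeling bias.

**Corollary 3.** With $C=C(p,\delta,A)$, the following holds for all $K$ and $B$.

**(a)** Every $T$ with $R_K(T)\le As_K$ satisfies, for all $k$,

$$R_k(T)\ge s_k\big(2\delta+\Psi(\tau_{p-1}(L_k))-C/\sqrt{L_k}\big).$$

**(b)** With $\kappa=p+4$, a single estimator $T$ satisfies, for all $k$,

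$$R_k(T)\le s_k\big(2\delta+\Psi(\tau_\kappa(L_k))+C/\sqrt{L_k}\big).\tag{3}$$

**(c)** If $\delta>0$ and every unit interval contains at most $A$ of the $L_k$, then (3) is attained with $\kappa=p-1$, which matches (a).

Thus, uniformly in $K$ and $B$, the optimal adaptive risk is

$$s_k\Big(\sqrt{2pL_k}-\sqrt{\log L_k}+2\sqrt\Delta+o(1)\Big)\qquad(L_k\to\infty).$$

Part (c) covers conditions (MD) and (Dk) of [1]. Indeed, these give $s_k^{-2}\le C\sum_{j\le k}\sigma_j^{-2}\le C'\sigma_k^{-2}$, so $L_k-\ell_k$ is bounded, while (MD) separates the $\ell_k$. In that setting, for $p=2$, the optimal mean squared error is determined up to an additive constant multiple of the oracle variance.

Theorem 2 also gives the exact range of $\kappa$ for which (3) is attainable with $C$ independent of $K$:

| Family | $\Delta>0$ | $\Delta=0$ |
|---|---|---|
| geometric: $s_k=u^{K-k}$, $u>1$ fixed | $\kappa\ge p-1$ | $\kappa>p+1$ |
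| all cut-offs in white noise: $s_k^2=K+1-k$ | $\kappa\ge p$ | $\kappa>p+3$ |

**Scope.** We assume $p\ge1$, whereas [1] also allows $p<1$. Our estimator combines the $X_k$ rather than selecting one of them. The constants $C$ are not optimized.

**Borrowed ideas.** Comparing confidence intervals across scales goes back to [2, 13]. The function $\Psi$ describes the worst-case risk of hard thresholding, whose negative correction is familiar for a single mean; compare [11]. The change of measure in Section 6 follows [2, 14]. The blocks and the correlation estimate are modeled on the Kolmogorov–Erdős test [15].

**Conventions.** In the proofs, $C$, $c>0$ and the constants in $\asymp$ depend only on the parameters allowed in the statement being proved.

## 3. The function $\Psi$

**Lemma 4.** The function $\Psi$ is positive, nondecreasing and 1-Lipschitz, and $\Psi(z)\ge z/2$ for $z\ge0$. Its maximizer $a(z)$ is unique, and

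$$\Psi(z+h)\ge\Psi(z)+h-h\bar\Phi(a(z))\qquad(h\ge0).\tag{4}$$

As $z\to\infty$, we have $a(z)\to\infty$ and

$$\phi(a(z))\asymp\frac1z,\qquad a(z)^2=2\log z+O(1),\qquad \bar\Phi(a(z))\le\frac{C}{z\sqrt{\log z}}.\tag{5}$$

Consequently $\Psi(z)=z-\sqrt{2\log z}+O((\log z)^{-1/2})$.

*Proof.* The function $(z-a)\Phi(a)^{1/p}$ is positive exactly for $a<z$ and tends to $0$ as $a\to-\infty$, so it has a positive maximum. Thus $\Psi$ is a maximum of affine functions with slopes $\Phi(a)^{1/p}\in[\Phi(a),1]$. This gives monotonicity, the Lipschitz bound and (4). Taking $a=0$ gives $\Psi(z)\ge z/2$.

The critical point equation is $z=a+p\Phi(a)/\phi(a)$. Its right side is strictly increasing, because $\Phi(a)/\phi(a)=\int_0^\infty e^{ar-r^2/2}dr$. So $a(z)$ is unique and tends to infinity.

For large $z$ we have $\phi(a)=p\Phi(a)/(z-a)\ge1/(2z)$. Hence $a=O(\sqrt{\log z})$, and then $\phi(a)\asymp1/z$. Together with $\bar\Phi(a)\le\phi(a)/a$, this gives (5). Finally, $\Psi(z)=z-a+O(z\bar\Phi(a))$. ∎

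## 4. The estimator and the proof of Theorem 1

### Construction

Group the indices into *blocks* according to the value of $n_k=\lfloor\ell_k^2\rfloor$. The *leader* of a block is its smallest index. Let $G$ be the set of leaders. If $g$ is the leader of the block of $k$, then $0\le\ell_g-\ell_k\le1/(2\ell_k)$, so

$$\sigma_k\le\sigma_g\le(1+1/\ell_k)\sigma_k.\tag{6}$$

For $j\in G$, let the *anchor* $m(j)$ be the smallest index $m$ with $\sigma_m\le2\sigma_j/\ell_j^2$. It exists because $x^2e^{1-x}<2$ for $x\ge1$, so that $m=K$ qualifies. Put

$$r_j=\sqrt{4(3p+4)\log\ell_j},\qquad \eta_j=\sigma_j/\sqrt{\ell_j}.$$

Given thresholds $t_j$, say that level $j$ *accepts* if $|X_j-X_{m(j)}|\le t_j\sigma_j$, and *rejects* otherwise. Define an interval $J_j$ as follows.

- If level $j$ rejects, $J_j$ is the *core* $[X_j-r_j\sigma_j,\ X_j+r_j\sigma_j]$.
- If level $j$ accepts, $J_j$ is the convex hull of the core and $[X_{m(j)}-\eta_j,\ X_{m(j)}+\eta_j]$.

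Start from $X_K$ and project successively onto the intervals $J_j$, $j\in G$, in decreasing order of $j$. The result is $\hat\theta$.

The negative second-order term comes from the anchor. It is almost deterministic on the scale $\sigma_j$, so each interval behaves like a hard threshold, whatever the dependence between the $X_k$.

**Proposition 5.** Let $A\ge1$, and suppose $\sqrt{\ell_j}\le t_j\le A\sqrt{\ell_j}$ for $j\in G$. Fix $k$, and let $g$ be the leader of its block. Suppose that $\beta\ge0$ and $d_1,\dots,d_k\in[0,A]$ satisfy

$$|b_j|\le\beta+d_j\sigma_j\quad(j\le k),\qquad \sum_{j\in G,\ j\le k}F(\ell_j,t_j-d_j)\le A.\tag{7}$$

Then, with $C=C(p,A)$,

$$\|\hat\theta-\theta\|_p\le(1+C/\ell_k)\beta+\sigma_k\big(d_g+\Psi(t_g)+C/\sqrt{\ell_k}\big).$$

*Proof.* Let $E_j=\{\sigma_{m(j)}(A+|\xi_{m(j)}|)\le\eta_j\}$. We have $\eta_j/\sigma_{m(j)}\ge\ell_j^{3/2}/2$, and $(x-A)_+^2\ge x^2/2-A^2$ for $x\ge0$. Gaussian tail bounds therefore give

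$$P(E_j^c)\le Ce^{-\ell_j^3/16},\qquad E(|\xi|+A-r_j)_+^p\le Ce^{-r_j^2/4}=C\ell_j^{-3p-4}.\tag{8}$$

**Step 1: a pathwise bound.** Put

$$Q=\max_{u\in J_g}|u-EX_g|,\qquad D_j=\big(\operatorname{dist}(\theta,J_j)-\beta\big)_+.$$

Just after the projection onto $J_g$, the error is at most $|b_g|+Q$. The projection of a point $x$ onto an interval $J$ lies between $x$ and any point of $J$. Its distance from $\theta$ is therefore at most $\max\{|x-\theta|,\operatorname{dist}(\theta,J)\}$. Applying this to the remaining projections gives

$$|\hat\theta-\theta|\le\beta+d_g\sigma_g+Q+\max_{j\in G,\ j\le k}D_j.\tag{9}$$

**Step 2: the size of $J_g$.** We show that

$$\|Q\|_p\le\sigma_g\big(\Psi(t_g)+C/\sqrt{\ell_g}\big).\tag{10}$$

Rescale so that $\sigma_g=1$, and write $t,r,\eta$ for $t_g,r_g,\eta_g$. By symmetry, assume $\mu=EX_{m(g)}-EX_g\ge0$.

On $E_g$, acceptance implies $\xi_g\ge\mu-t-\eta$, and the interval around the anchor lies within distance $\mu+2\eta$ of $EX_g$. In all cases $Q\le|\xi_g|+\max(r,t+\eta)$. Hence

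$$Q\le2r+(\mu+2\eta-2r)_+\mathbf 1\{\xi_g\ge\mu-t-\eta\}+(|\xi_g|-r)_++(|\xi_g|+t+\eta)\mathbf 1_{E_g^c}.$$

The last two terms have norm at most $C\eta$, by (8) and Cauchy–Schwarz. With $a=t+\eta-\mu$, the second term has norm

$$(t+3\eta-2r-a)_+\Phi(a)^{1/p}\le\Psi(t-2r)+3\eta.$$

By (4),

$$2r+\Psi(t-2r)\le\Psi(t)+2r\bar\Phi(a(t-2r)).$$

For large $\ell_g$ we have $t-2r\ge\sqrt{\ell_g}/2$ and $r\asymp\sqrt{\log\ell_g}$, so (5) bounds the last term by $C\eta$. For bounded $\ell_g$ that bound is trivial. This proves (10).

**Step 3: false alarms.** We show that

$$\sum_{j\in G,\ j\le k}ED_j^p\le C\Big(\frac{\beta+\sigma_k}{\ell_k}\Big)^p.\tag{11}$$

Since $J_j$ contains the core, we always have $D_j\le\sigma_j(|\xi_j|+A-r_j)_+$.

*Case $\sigma_j\le(\beta+\sigma_k)\ell_j^2$.* By (8),

$$ED_j^p\le C(\beta+\sigma_k)^p\ell_j^{-p-4}\le C\Big(\frac{\beta+\sigma_k}{\ell_k}\Big)^pn_j^{-2}.$$

These terms can be summed because distinct leaders have distinct $n_j$.

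*Case $\sigma_j>(\beta+\sigma_k)\ell_j^2$.* Here $m(j)\le k$ and $\beta\le\eta_j$. On $E_j$ we thus have $|X_{m(j)}-\theta|\le\beta+\eta_j$. On this event, acceptance gives $D_j=0$, while rejection gives

$$t_j\sigma_j<2\beta+\eta_j+\sigma_j(d_j+|\xi_j|),\qquad\text{so}\qquad |\xi_j|>x_j:=t_j-d_j-3/\sqrt{\ell_j}.$$

For large $\ell_j$ we have $x_j\asymp\sqrt{\ell_j}$ and $x_j^2\ge(t_j-d_j)^2-6A$. Therefore

$$E(A+|\xi|)^p\mathbf 1\{|\xi|>x_j\}\le C\ell_j^{(p-1)/2}e^{-(t_j-d_j)^2/2}.$$

This also holds for bounded $\ell_j$, where the right side is bounded below. We treat $E_j^c$ by Cauchy–Schwarz and (8). Using $\sigma_j=\sigma_Ke^{\ell_j-1}$, we get

$$ED_j^p\le C\sigma_K^p\big(F(\ell_j,t_j-d_j)+e^{p\ell_j-\ell_j^3/32}\big).$$

By (7), these terms sum to at most $C\sigma_K^p$. Since $\sigma_K=\sigma_ke^{1-\ell_k}\le\sigma_k/\ell_k$, (11) follows.

Finally, insert (10) and (11) into (9) by Minkowski's inequality. Then replace $\sigma_g$ by $\sigma_k$, using (6) and $\Psi(t_g)\le C\sqrt{\ell_k}$. ∎

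### Proof of Theorem 1

Take $t_j=\tau_{p+4}(\sqrt{n_j})+\omega(\sqrt{n_j})$. Since $\sqrt{n_j}\le\ell_j\le\sqrt{n_j}+1/2$, we have $\sqrt{\ell_j}\le t_j\le C_p\sqrt{\ell_j}$ and

$$F\big(\ell_j,\tau_{p+4}(\sqrt{n_j})\big)\le C_p\,n_j^{-5/4}.\tag{12}$$

Also $\Psi(t_g)\le\Lambda(\ell_k)$, because $\sqrt{n_g}\le\ell_k$ and $\Psi$ is nondecreasing and 1-Lipschitz.

For (a), apply Proposition 5 with $\beta=\bar b_k$ and $d_j=0$. The remainder is absorbed into the factor $1+C_p/\ell_k$, since $\Lambda(\ell_k)\ge\sqrt{\ell_k}/2$.

For (b), take $\beta=0$ and $d_j=\delta$. The terms of (7) with $\omega(\sqrt{n_j})\ge\delta$ are bounded by (12). The other terms have bounded $n_j$, so their sum is bounded too. ∎

## 5. Proof of Theorem 2(i)

### Preliminaries

Let $w_k\in\mathbb R^K$ be the vector $s_k^2B_k^{-1}\mathbf 1$ padded with zeros. Its entries sum to 1, and the first $k$ entries of $Bw_k$ equal $s_k^2$. Hence $w_j^\top Bw_k=s_k^2$ for $j\le k$.

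The estimator $Y_k=w_k^\top X$ therefore has bias $w_k^\top b$ and standard deviation $s_k$. By Cauchy–Schwarz, the $s_k$ are nonincreasing and $s_k\le\sigma_k$. Moreover,

$$\rho_{jk}:=\operatorname{Corr}(Y_j,Y_k)=e^{-|L_j-L_k|}.\tag{13}$$

From now on, blocks are formed from $n_k=\lfloor L_k^2\rfloor$. Note that $F(L_k,u)\asymp F(\sqrt{n_k},u)$, uniformly in $u$. For $\delta>0$, the window number $q_k=\lfloor n_k^{3/4}\rfloor$ satisfies

$$q_k\le L_k^{3/2}<q_k+2.\tag{14}$$

### Choice of thresholds

For a leader $j$ with $n_j=n$, let $u_j$ be the point of $[\sqrt{L_j},\sqrt{2(p+1)L_j}]$ nearest to $\zeta_n$. Apply the construction of Section 4 to $(Y_k,s_k)$ with $t_j=u_j+\delta$, and call the result $T$.

If $u_j<\zeta_n$, then $F(L_j,u_j)=L_j^{(p-1)/2}e^{-L_j}$. So in every case $F(L_j,u_j)\le C(f_n+n^{-2})$, and

$$\sum_{j\in G,\ n_j\in W}F(L_j,u_j)\le C\quad\text{for every window }W.\tag{15}$$

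If $u_j>\zeta_n$, then $\zeta_n^2<L_j$ and $A\ge f_n\ge ce^{L_j/2}$, so $L_j\le C$. In every case, therefore,

$$u_j\le\zeta_{n_j}+C/\sqrt{L_j}.\tag{16}$$

### Verification of (7)

Suppose $\Delta_k\le\delta^2$. For every vector $v$ supported on the first $k$ coordinates,

$$|v^\top b|\le\delta\,(v^\top Bv)^{1/2}.\tag{17}$$

Take $\beta=0$ and $d_j=|w_j^\top b|/s_j\le\delta$ for $j\le k$. If $\delta=0$, the sum in (7) is bounded by (15).

Let $\delta>0$, and let $i\le k$ maximize $d_i$. Applying (17) to $v=\pm w_i/s_i\pm w_j/s_j$ gives

$$2d_j\le d_i+d_j\le\delta\sqrt{2+2\rho_{ij}}.$$

Hence

$$\delta-d_j\ge\frac\delta4(1-\rho_{ij})\ge\frac\delta8\min(1,|L_i-L_j|).$$

Since $u_j\ge\sqrt{L_j}$, it follows that

$$F(L_j,t_j-d_j)\le F(L_j,u_j)\exp\big(-c\sqrt{L_j}\min(1,|L_i-L_j|)\big).$$

If $|L_i-L_j|\ge1$, the exponential is at most $\exp(-cq_j^{1/3})$. Otherwise, by (14),

$$\sqrt{L_j}\,|L_i-L_j|\ge c\,|L_i^{3/2}-L_j^{3/2}|\ge c\,(|q_i-q_j|-2).$$

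Summing window by window and using (15), we obtain

$$\sum_{j\in G,\ j\le k}F(L_j,t_j-d_j)\le C\sum_{q\ge1}\big(e^{-cq^{1/3}}+e^{-c|q-q_i|}\big)\le C.$$

In both cases Proposition 5 gives

$$R_k(T)\le s_k\big(\delta+\Psi(u_g+\delta)+C/\sqrt{L_k}\big).$$

The claimed bound follows from (16), from $\zeta_{n_g}\le z_k$ and from the Lipschitz property of $\Psi$. For $k=K$ we have $u_g\le C$, so $R_K(T)\le Cs_K$. ∎

## 6. Proof of Theorem 2(ii)

We show that a small risk at level $k$ forces false alarms under one fixed null law, and that the false alarms of different blocks add up.

**Step 0: reduction.** Fix a window $W$. From each nonempty block $n\in W$, choose one index $k$ with $z_k=\zeta_n$. Let $I$ be the set of chosen indices satisfying

$$L_k\ge L_*\quad\text{and}\quad z_k^2\le2(p+1)L_k,$$

where $L_*=L_*(p,\delta,A)$ is a sufficiently large constant.

Blocks with bounded $L_k$ contribute a bounded amount to $\sum_Wf_n$, whatever $z$ is. Blocks with $z_k^2>2(p+1)L_k$ have $f_n\le Cn^{-2}$. So only $I$ matters, and we may assume it is nonempty.

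Put $z_k'=\max(z_k,\sqrt{L_k})$. It suffices to prove

$$\sum_{k\in I}F(L_k,z_k')\le C.\tag{18}$$

Indeed, if $z_k'\ne z_k$ then $F(L_k,z_k')\ge e^{L_k/2}$, so (18) forces such $L_k$ to be bounded.

**Step 1: the hypotheses.** Let $h_k=Bw_k/s_k$. Its first $k$ entries equal $s_k$, and $h_j^\top B^{-1}h_k=\rho_{jk}$.

Let $i=\max I$ and $P_0=N(\delta h_i,B)$. This is the law of $X$ for $\theta=0$ and $b=\delta h_i$, for which $\Delta_K=\delta^2$. Hence

$$E_0|T|^p\le A^ps_K^p.\tag{19}$$

For $k\in I$ and a constant $M>0$ chosen below, put

$$y_k=z_k'+\frac M{\sqrt{L_k}},\qquad a_k=a(y_k),\qquad \mu_k=y_k-a_k,\qquad \nu_k=\mu_k+\delta+\delta\frac{s_i}{s_k}.$$

Let $P_k=N(\delta h_i+\mu_kh_k,B)$, and take the target $\theta=s_k\nu_k$. The first $k$ biases then all equal $-\delta s_k$, so $\Delta_k=\delta^2$. Thus

$$E_k|T-s_k\nu_k|^p\le R_k(T)^p.\tag{20}$$

Put $Z_k=h_k^\top B^{-1}(X-\delta h_i)$. Under $P_0$, the $Z_k$ are jointly Gaussian and standard, with correlations $\rho_{jk}$. Under $P_k$ we have $Z_k\sim N(\mu_k,1)$, and

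$$\frac{dP_k}{dP_0}=e^{\mu_kZ_k-\mu_k^2/2}=\frac{\phi(a_k)}{\phi(y_k)}\,e^{\mu_k(Z_k-y_k)}.\tag{21}$$

**Step 2: one level.** If $\delta>0$, then $i$ and $k$ lie in the same window, and (14) gives

$$\sqrt{L_k}\,(L_k-L_i)\le L_k^{3/2}-L_i^{3/2}\le2.$$

So for every $\delta\ge0$ we have $\delta s_i/s_k\ge\delta-2\delta/\sqrt{L_k}$. By (4) and (5),

$$\nu_k\Phi(a_k)^{1/p}=\Psi(y_k)+\Big(\delta+\delta\frac{s_i}{s_k}\Big)\Phi(a_k)^{1/p}\ge\Psi(z_k')+2\delta+\frac{M/2-C_1}{\sqrt{L_k}},$$

where $C_1$ depends only on $p$ and $\delta$. Fix $M=2(C_1+A+1)$. The assumption on $T$ then gives

$$R_k(T)/s_k\le\nu_k\Phi(a_k)^{1/p}-L_k^{-1/2}.$$

For large $L_*$ we have $y_k\asymp\mu_k\asymp\nu_k\asymp\sqrt{L_k}$ and $\Phi(a_k)\ge1/2$. Dividing by $\nu_k$ and using (20), we get

$$E_k\Big|1-\frac T{s_k\nu_k}\Big|^p\le\Phi(a_k)-\frac c{L_k}.$$

Let $U_k=\min\{1,|T|/(s_k\nu_k)\}$. The integrand above is at least $(1-pU_k)\mathbf 1\{Z_k\le y_k\}$. Since $P_k(Z_k\le y_k)=\Phi(a_k)$, it follows that

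$$E_k\big[U_k\mathbf 1\{Z_k\le y_k\}\big]\ge c/L_k.$$

Define

$$H_k=e^{\mu_k(Z_k-y_k)}\mathbf 1\{Z_k\le y_k\},\qquad \pi_k=\phi(y_k)/y_k.$$

By (21) and $\phi(a_k)\le C/y_k$, we conclude that

$$E_0[U_kH_k]\ge c\,\pi_k.\tag{22}$$

**Step 3: nearby levels overlap little.** Put $\epsilon=1/(4p)$, and split $I$ into the bands $I_m=\{k\in I:m\epsilon\le L_k<(m+1)\epsilon\}$, $m\ge1$. We claim that, for $j,k\in I_m$,

$$E_0\big[H_kH_j^{1/p}\big]\le C(\pi_j+\pi_k)\,e^{-c|n_j-n_k|}.\tag{23}$$

Set

$$\lambda=\mu_k+\mu_j/p,\qquad u=\mu_k/\lambda,\qquad V=uZ_k+(1-u)Z_j,\qquad y=\min(y_j,y_k).$$

Then $H_kH_j^{1/p}\le\min\{1,e^{\lambda(V-y)}\}$. Under $P_0$, the variable $V$ is centered normal with variance

$$v^2=1-2u(1-u)(1-\rho_{jk})\ge1-\epsilon/2.$$

By (5), for large $L_*$ we have $\lambda\ge(1+1/p)(1-\epsilon/2)y$. With $x=y/v$, this gives

$$\lambda v\ge(1+1/p)(1-\epsilon)x\ge\Big(1+\frac1{2p}\Big)x.$$

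Consequently,

$$E_0\min\{1,e^{\lambda(V-y)}\}=\bar\Phi(x)+\int_0^\infty e^{-\lambda vr}\phi(x-r)\,dr\le\frac{\phi(x)}x+\frac{\phi(x)}{\lambda v-x}\le C\frac{\phi(x)}x.$$

Since $x\ge y$ and $x^2\ge y^2+y^2(1-v^2)$,

$$\frac{\phi(x)}x\le(\pi_j+\pi_k)\exp\big(-y^2u(1-u)(1-\rho_{jk})\big).$$

Now $u(1-u)\ge c$ and $y^2\ge c(L_j+L_k)$. Also $1-\rho_{jk}\ge|L_j-L_k|/2$, by (13). The exponent is therefore at most $-c|L_j^2-L_k^2|\le-c(|n_j-n_k|-1)$. This proves (23).

The integers $n_k$, $k\in I$, are distinct, and $t\mapsto t^{1/p}$ is subadditive. With $\Pi_m=\sum_{k\in I_m}\pi_k$, (23) yields

$$E_0\Big(\sum_{k\in I_m}H_k\Big)^{1+1/p}\le\sum_{j,k\in I_m}E_0\big[H_kH_j^{1/p}\big]\le C\,\Pi_m.\tag{24}$$

**Step 4: summation.** Put $\Gamma_m=s_K\sqrt m\,e^{m\epsilon}$ and $U^{(m)}=\min\{1,|T|/\Gamma_m\}$. For $k\in I_m$ we have $s_k\nu_k\asymp\Gamma_m$, so $U_k\le CU^{(m)}$.

Sum (22) over $I_m$. Hölder's inequality, with exponents $p+1$ and $1+1/p$, and (24) give

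$$\Pi_m\le C\,E_0\Big[U^{(m)}\sum_{k\in I_m}H_k\Big]\le C\big(E_0(U^{(m)})^{p+1}\big)^{1/(p+1)}\,\Pi_m^{p/(p+1)}.$$

Thus $\Pi_m\le C\,E_0(U^{(m)})^{p+1}$. Since $\Gamma_{m+1}\ge e^\epsilon\Gamma_m$, we have pointwise

$$\sum_m\Gamma_m^p(U^{(m)})^{p+1}=\sum_{\Gamma_m\le|T|}\Gamma_m^p+|T|^{p+1}\sum_{\Gamma_m>|T|}\Gamma_m^{-1}\le C|T|^p.$$

By (19), it follows that $\sum_m\Gamma_m^p\Pi_m\le Cs_K^p$.

Finally, $y_k^2=z_k'^2+O(1)$, so $\Gamma_m^p\pi_k\asymp s_K^pF(L_k,z_k')$ for $k\in I_m$. This proves (18). ∎

## 7. Consequences

**Proof of Corollary 3.** For (a), let $z_k$ be the least $z\in[0,\infty]$ with $R_k(T)\le s_k(2\delta+\Psi(z))$. Theorem 2(ii) gives $F(L_k,z_k)\le C$, that is,

$$z_k^2\ge\tau_{p-1}(L_k)^2-C.$$

For large $L_k$ this implies $z_k\ge\tau_{p-1}(L_k)-C/\sqrt{L_k}>0$. Then $R_k(T)=s_k(2\delta+\Psi(z_k))$ by minimality, and the Lipschitz bound gives (a). For bounded $L_k$ the assertion is trivial.

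For (b) and (c), take $z_k=\tau_\kappa(L_k)$. Every nonempty block then has

$$f_n\asymp n^{(p-1-\kappa)/4}.\tag{25}$$

For $\kappa=p+4$ this is summable over all $n$. For $\kappa=p-1$ it is bounded, and under the hypothesis of (c), (14) shows that each window contains boundedly many nonempty blocks. In both cases Theorem 2(i) applies. ∎

**Proof of the table.** By Theorem 2, (3) is attainable uniformly in $K$ exactly when $S_\delta(z)$ stays bounded for $z_k=\tau_\kappa(L_k)$. We use (25).

- In the geometric family, the $L_k$ form an arithmetic progression. For $\delta>0$, $S_\delta$ is of the order of $\max_{j\le K}j^{(p-1-\kappa)/2}$. For $\delta=0$, it is of the order of the corresponding sum.
- If $s_k^2=K+1-k$, all but boundedly many blocks $n\le n_1$ are nonempty. For $\delta>0$, the window containing $n$ has order $n^{1/4}$ elements, so the criterion is that $n^{(p-\kappa)/4}$ be bounded. For $\delta=0$, the criterion is that $\sum_n n^{(p-1-\kappa)/4}$ converge. ∎

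**Optimality of Theorem 1.** Take $B_{jk}=\min(\sigma_j^2,\sigma_k^2)$ with strictly decreasing $\sigma_k$, so that $s_k=\sigma_k$.

1. By Corollary 3(a), neither term of (2) can be improved in Theorem 1, for any spacing of the variances.
2. The proof of Theorem 1 works with any $\kappa>p+3$ in place of $p+4$, with constants depending on $\kappa$. By the table, part (a) with $\omega=0$ is false for $\kappa=p+3$.
3. The condition $\omega\to\infty$ in part (b) is necessary. Comparing (b) with Corollary 3(a) gives $\lim_{x\to\infty}\omega(x)\ge\delta$ for every $\delta$.
4. The leading coefficient 1 on $\bar b_k$ cannot be lowered. The parameters $(\theta,b)=(\beta,-\beta\mathbf 1)$ and $(-\beta,\beta\mathbf 1)$ give the same law, so every estimator has risk at least $\beta$ at one of them.
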